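\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Wang's theorem on geometric cycles]{A short proof of Wang's theorem on geometric cycles for a cocompact lattice in $\SL_n(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi Wang proved that in some congruence cover of an explicit compact quotient of $\SL_n(\R)/\SO(n)$, a flat $(n-1)$-torus has nonzero intersection number with a totally geodesic submanifold covered by $\SL_{n-1}(\R)/\SO(n-1)\times\R$. The proof uses $p$-adic limits at all primes and the Grunwald--Wang theorem. We give a short elementary proof. Its main step is that $n$ positive integers with sum $n$ are all equal to $1$. The cycles and the cover are explicit, and both homology classes are already nonzero at level $4$, for every $n\ge3$.
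\end{abstract}

\maketitle

\section{Introduction}

Let $\theta=\sqrt[4]2$, $L=\Q(\theta)\subset\R$ and $\cO=\Z[\theta]$. Write $u\mapsto\bar u$ for the automorphism of $L$ with $\bar\theta=-\theta$. Put
\[
D=\diag(d_1,\dots,d_n)=\diag(-1,\sqrt2,\dots,\sqrt2),\qquad h(x,y)=\bar x^TDy\quad(x,y\in L^n).
\]
Call $g\in\GL_n(L)$ \emph{unitary} if it preserves $h$, that is, if $\bar g^TDg=D$. The lattice studied in \cite{W} is
\[
\Gamma_n=\{g\in\SL_n(\cO): g\text{ is unitary}\}.
\]
For $0\ne m\in\cO$, let $\Gamma(m)$ be the congruence subgroup $\{g\in\Gamma_n:g\equiv I \bmod m\cO\}$. Set $X_n=\SL_n(\R)/\SO(n)$ and $c=n\sqrt2-1$.

\begin{theorem}
Let $n\ge3$, and let $\Gamma$ be any subgroup of finite index in $\Gamma(4)$. Then $\Gamma$ is a torsion-free cocompact lattice in $\SL_n(\R)$, and $M=\Gamma\backslash X_n$ contains closed, oriented, immersed, totally geodesic submanifolds $H$ and $T$ such that:
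\begin{enumerate}
\item $H$ is covered by $X_{n-1}\times\R$, and is embedded if $\Gamma\le\Gamma(4c^2)$;
\item $T$ is an embedded flat $(n-1)$-torus;
\item the intersection number $i(H,T)$ is nonzero.
\end{enumerate}
In particular, $\alpha=[H]\in H_k(M;\Q)$ and $\beta=[T]\in H_{n-1}(M;\Q)$ are nonzero, where $k=n(n-1)/2=\dim M-\rank M$.
\end{theorem}

Taking $\Gamma=\Gamma(4c^2)$ gives the main theorem of Wang \cite[Theorem 1.1]{W}, which asserts these conclusions for some unspecified congruence subgroup of $\Gamma_n$.

\subsection*{Previous work}
The method of making all intersections of two geodesic cycles have the same sign in a congruence cover goes back to Millson and Raghunathan \cite{MR}. Schimpf \cite{S} constructed geometric classes for cocompact lattices in $\SL_n(\R)$. Avramidi and Nguyen-Phan \cite{ANP} intersected flat tori with quotients of $X_{n-1}\times\R$ for congruence subgroups of $\SL_n(\Z)$. See \cite{ST} for later work on flat cycles.

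The only previous proof of Wang's theorem that I know is the one in \cite{W}. It adapts the argument of \cite{ANP} and a later simplification by the same authors. The cycles are positioned using density of rational points. An intersection that survives in all congruence covers gives a linear system, which is solved $p$-adically at every prime and then over $L$. The determinant of the solution is corrected by the Grunwald--Wang theorem, after the exceptional case of that theorem has been excluded. A further $2$-adic argument settles the orientation.

\subsection*{What is new}
We keep the diagonal flat and attach $H$ to one carefully chosen vector $v$. A count of integer coefficients (Lemma~\ref{lem:count}) then pins down every translate of $v$ that can produce an intersection. This replaces all the steps just listed, and it treats even and odd $n$ alike. It also gives an explicit level, which is independent of $n$ as far as the homology classes are concerned.

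Several auxiliary ideas are known. Lemma~\ref{lem:unit} is contained in \cite{W}, and we give a shorter proof. Criterion \eqref{eq:meet} is a coordinate form of the linking criterion of \cite{ANP}. Comparing signs through a factorization $\gamma=ab$ is the device of \cite{MR,ANP}. Lemma~\ref{lem:fix} is a standard fixed-set argument, as in \cite{M,MR}. All of these are proved below.

\subsection*{Background}
Besides basic Riemannian geometry and intersection theory, we use two classical facts, which give the first assertion of the theorem.

First, $\Gamma_n$ is a cocompact lattice in $\SL_n(\R)$. This is also the starting point of \cite{W}. It follows from the compactness criterion for arithmetic groups \cite{BHC,MT}, because the group $\SU(h)$ over $\Q(\sqrt2)$ is $\SL_n(\R)$ at one real place and the compact group $\SU(n)$ at the other.

Second, by Minkowski's lemma, the kernel of $\GL_N(\Z)\to\GL_N(\Z/4)$ is torsion-free. Since $\cO^n\cong\Z^{4n}$, the group $\Gamma(4)$ is torsion-free.

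\section{The arithmetic}

For $t=p+q\sqrt2\in\Z[\sqrt2]$ write $t'=p-q\sqrt2$. If $u=x+y\theta\neq0$ with $x,y\in\Z[\sqrt2]$, then $u\bar u=x^2-\sqrt2\,y^2$, so
\begin{equation}\label{eq:norm}
(u\bar u)'=x'^2+\sqrt2\,y'^2>0 .
\end{equation}
The group $U=\{u\in\cO:u\bar u=1\}$ contains
\[
\eps=\frac{\theta+1}{\theta-1}=3+2\theta+2\theta^2+2\theta^3,\qquad\text{and}\qquad 1<\eps<16 .
\]

\begin{lemma}\label{lem:unit}
We have $U=\pm\eps^{\Z}$. If $u\in U$ and $u\equiv1\bmod4$, then $u>0$.
\end{lemma}

\begin{proof}
Let $u=x+y\theta\in U$ with $u>1$. Then $x=(u+u^{-1})/2>1\ge|x'|$ by \eqref{eq:norm}. So $x=p+q\sqrt2$ with $p,q\ge1$. Hence $u+u^{-1}\ge2+2\sqrt2$, which forces $u>4$. The positive elements of $U$ therefore form a cyclic group with a generator greater than $4$. As $1<\eps<16$, this generator is $\eps$.

Since $\eps\equiv1\bmod 2$, we have $\eps^2\equiv1\bmod4$. So a negative element of $U$ is congruent modulo $4$ to $-1$ or to $-\eps$, and neither is congruent to $1$.
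\end{proof}

Now let
\[
v=(1+\theta,1,\dots,1)^T .
\]
Its coordinates are positive units of $\cO$, since $(1+\theta)(1-\theta)=1-\sqrt2$ is a unit. Moreover
\begin{equation}\label{eq:v}
(d_iv_i\bar v_i)_{i=1}^n=(\sqrt2-1,\sqrt2,\dots,\sqrt2),\qquad h(v,v)=n\sqrt2-1=c .
\end{equation}

\begin{lemma}\label{lem:count}
Let $w=\gamma v$ with $\gamma\in\Gamma(4)$, and suppose that $d_iw_i\bar w_i>0$ for all $i$. Then each $w_i/v_i$ is a positive element of $U$.
\end{lemma}

\begin{proof}
Write $t_i=d_iw_i\bar w_i=p_i+q_i\sqrt2$ with $p_i,q_i\in\Z$. Since $d_i'<0$, \eqref{eq:norm} gives $t_i'<0<t_i$, that is,
\[
|p_i|<q_i\sqrt2 .
\]
So the $q_i$ are positive integers. Their sum is $n$, because $\sum t_i=h(w,w)=n\sqrt2-1$. Hence every $q_i$ equals $1$, and $|p_i|\le1$.

By \eqref{eq:v}, $t_i-d_iv_i\bar v_i$ is therefore an integer of absolute value at most $2$. It is divisible by $4$ because $w\equiv v\bmod 4$, so it is zero. Thus $w_i/v_i$ lies in $U$. It is congruent to $1$ modulo $4$, so it is positive by Lemma~\ref{lem:unit}.
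\end{proof}

\section{Proof of the theorem}

\subsection*{The two subspaces}
View $X=X_n$ as the space of positive definite symmetric matrices $Q$ up to positive scalars. The group $\GL_n(\R)$ acts isometrically by $g[Q]=[g^{-T}Qg^{-1}]$. A matrix of determinant $\pm1$ fixes $[Q]$ exactly when it preserves the form $Q$.

Let $F\subset X$ be the flat of diagonal forms. It has dimension $n-1$, and it is the fixed set of the group $\Sigma=\{\diag(\pm1,\dots,\pm1)\}$. The group $A$ of all positive diagonal matrices acts on $F$ by translations.

Let $W=\{x\in\R^n:\bar v^TDx=0\}$, so that $\R^n=W\oplus\R v$. The unitary reflection
\[
r=I-\frac2c\,v\bar v^TD
\]
is the identity on $W$ and sends $v$ to $-v$. Its fixed set $Y\subset X$ consists of the forms for which $v$ is orthogonal to $W$. These are the block diagonal forms in a basis adapted to $W\oplus\R v$. So $Y$ is a totally geodesic copy of $X_{n-1}\times\R$, of dimension $n(n-1)/2=\dim X-\dim F$. It is preserved by
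\[
B=\{g\in\GL_n(\R): gW=W,\ gv\in\R_{>0}\,v,\ \det g>0\}\cong\GL_{n-1}^+(\R)\times\R_{>0}.
\]
Both $A$ and $B$ are connected. We do not require their elements to have determinant $1$.

Since $v^TD\bar v=c>0$, we have $Y=\{[Q]:Qv\in\R_{>0}\,D\bar v\}$. Let $\gamma\in\Gamma(4)$ and $w=\gamma v$. From $\gamma^{-T}D=D\bar\gamma$ we get $\gamma Y=\{[Q]:Qw\in\R_{>0}\,D\bar w\}$. No $w_i$ is zero, because $w\equiv v\bmod4$. Therefore
\begin{equation}\label{eq:meet}
[\diag(s_1,\dots,s_n)]\in\gamma Y\iff (s_iw_i^2)_i\ \text{ is a positive multiple of }\ (d_iw_i\bar w_i)_i .
\end{equation}
Taking $\gamma=I$ and using \eqref{eq:v}, we see that $Y$ meets $F$ in exactly one point. A common nonzero tangent vector there would give a common geodesic. As the dimensions are complementary, \emph{$Y$ and $F$ meet transversely}.

\begin{lemma}\label{lem:AB}
If $\gamma\in\Gamma(4)$ and $\gamma Y$ meets $F$, then $\gamma v$ has positive coordinates and $\gamma\in AB$.
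\end{lemma}

\begin{proof}
By \eqref{eq:meet}, Lemma~\ref{lem:count} applies to $w=\gamma v$. So $a=\diag(w_i/v_i)$ is unitary and lies in $A$, and $\gamma v=av$ has positive coordinates. The matrix $a^{-1}\gamma$ is unitary and fixes $v$, so it preserves $W$. Its determinant is positive, so it lies in $B$.
\end{proof}

\subsection*{The two cycles}
Write $C_\Gamma(S)$ for the centralizer of $S$ in $\Gamma$, and define
\[
T=C_\Gamma(\Sigma)\backslash F,\qquad H=C_\Gamma(r)\backslash Y .
\]
Both map to $M$ by totally geodesic immersions.

\begin{lemma}\label{lem:fix}
Let $S<\GL_n(\R)$ be a finite group with fixed set $Z\subset X$. Let $\Gamma\le\Lambda\le\Gamma(4)$ be subgroups of finite index, with $\Lambda$ normalized by $S$. Then $C_\Gamma(S)\backslash Z$ is compact and embeds in $\Gamma\backslash X$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in\Lambda$ and that $x$ and $\gamma x$ both lie in $Z$. For $\sigma\in S$, the element $\gamma^{-1}\sigma\gamma\sigma^{-1}\in\Lambda$ fixes $x$. It is trivial, since $\Lambda$ acts freely. So $\gamma$ centralizes $S$. Hence $C_\Gamma(S)\backslash Z\to\Gamma\backslash X$ is an injective immersion.

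It remains to prove compactness, and for this we may take $\Gamma=\Lambda$. Then $S$ acts isometrically on the closed manifold $\Lambda\backslash X$, and each component of its fixed set there is a compact totally geodesic submanifold. The image of $Z$ is the component through the image of a point $x\in Z$: both sets are obtained by exponentiating the $S$-fixed tangent vectors at that point. So $C_\Lambda(S)\backslash Z$ is isometric to this compact component.
\end{proof}

The group $\Sigma$ normalizes $\Gamma(4)$, so $T$ is compact and embedded. The elements of $C_\Gamma(\Sigma)$ are diagonal, and their diagonal entries lie in $U$ and are congruent to $1$ modulo $4$. By Lemma~\ref{lem:unit}, $C_\Gamma(\Sigma)\subset A$. So this group acts by translations, and $T$ is a flat torus. This proves (2).

The reflection $r$ normalizes $\Lambda=\Gamma(4)\cap r\Gamma(4)r$. Since $r$ is unitary and $cr$ has entries in $\cO$, we have $r\Gamma(4c^2)r\subset\Gamma(4)$, so $\Gamma(4c^2)\subset\Lambda$. Thus $H$ is compact and embedded when $\Gamma\le\Gamma(4c^2)$. In general $H$ is covered by $C_{\Gamma\cap\Lambda}(r)\backslash Y$, so it is still compact. If $\gamma\in C_\Gamma(r)$, then $\gamma$ preserves $W$ and $\R v$, and $\gamma Y=Y$ meets $F$. By Lemma~\ref{lem:AB}, $\gamma v$ is a positive multiple of $v$. So $C_\Gamma(r)$ lies in the connected group $B$, and $H$ is orientable. This proves (1).

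\subsection*{The intersection number}
Orient $X$, $Y$ and $F$, and hence $M$, $H$ and $T$. A point of $H$ that maps into $T$ is represented by some $y\in Y$ with $\gamma y\in F$ for some $\gamma\in\Gamma$. Near this point, the pair $(H,T)$ lifts to the pair $(\gamma Y,F)$ at $\gamma y$, where $\gamma Y$ carries the orientation transported by $\gamma$.

By Lemma~\ref{lem:AB}, $\gamma=ab$ with $a\in A$ and $b\in B$. Since $A$ and $B$ are connected,
\[
(X,\ \gamma Y,\ F)=a\cdot(X,\ Y,\ F)
\]
as triples of oriented manifolds. So every intersection of $H$ with $T$ is transverse and has the same sign as the point $Y\cap F$. There is at least one intersection, and by compactness there are finitely many. Hence $i(H,T)\ne0$, which is (3).

Finally, $i(H,T)$ is the value of the intersection pairing of the closed oriented manifold $M$ on the rational classes $\alpha$ and $\beta$. So both classes are nonzero. \qed

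\section{The circle factor and bounded cohomology}

The proof of the theorem is complete. We now recover the application made in \cite{W}, and show that $H$ can be taken to be an actual product with a circle. Here $\|\cdot\|_1$ is the Gromov norm \cite{G}.

\begin{corollary}
There is a congruence subgroup $\Gamma\le\Gamma(4c^2)$ for which $H$ is isometric to $N\times S^1$, with $N$ a closed manifold covered by $X_{n-1}$. For every $\Gamma$ of finite index in $\Gamma(4)$, we have $\|\alpha\|_1=0$, and the comparison map $H^k_b(\Gamma;\R)\to H^k(\Gamma;\R)$ is not surjective for $k=n(n-1)/2$.
\end{corollary}

\begin{proof}
For $\gamma\in C_{\Gamma(4)}(r)$ write $\gamma v=\chi(\gamma)v$. Then $\chi(\gamma)$ is a positive element of $U$, so it is a power of $\eps$. Choose $j\ge1$ with $\eps^j\equiv1\bmod 4c^3$, and put $e=j(n-1)$. The projection $P=(I-r)/2$ onto $\R v$ has entries in $c^{-1}\cO$. Hence
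\[
z=\eps^{e}P+\eps^{-j}(I-P)
\]
lies in $\Gamma(4c^2)$. It is central in $C_{\Gamma(4)}(r)$, and $\chi(z)=\eps^e$.

For a prime number $p$, the order of $\eps$ modulo $p^\ell$ tends to infinity with $\ell$, and it equals the order modulo $p$ times a power of $p$. So for $m=4c^2e^\ell$ with $\ell$ large, the order of $\eps$ modulo $m$ is divisible by $e$. Take $\Gamma=\Gamma(m)\langle z\rangle$. Since $\chi\equiv1\bmod m$ on $C_{\Gamma(m)}(r)$, the group $\chi(C_\Gamma(r))$ is generated by $\chi(z)$. Therefore $C_\Gamma(r)=K\times\langle z\rangle$, where $K$ is the kernel of $\chi$ on $C_\Gamma(r)$. The group $K\subset\SL(W)$ acts only on the first factor of $Y=X_{n-1}\times\R$, and $z$ acts by a nontrivial translation of the second. Thus $H=N\times S^1$ with $N=K\backslash X_{n-1}$.

This product has a self-map of degree $2$, so its simplicial volume is zero. For any other $\Gamma$, the manifold $H$ has a finite cover in common with this product, so its simplicial volume is also zero. Hence $\|\alpha\|_1=0$, and every bounded class vanishes on $\alpha$. Since $\alpha\ne0$, the comparison map is not surjective.
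\end{proof}

\end{document}
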